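\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Bes}{B^{\alpha}_{\tau,\tau}}
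\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Besov regularity of SPDEs on rough domains]{Sharp quasi-Banach Besov regularity and optimal approximation rates for SPDEs on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spatial Besov regularity, in the quasi-Banach range, of semilinear stochastic parabolic equations with gradient noise and zero Dirichlet boundary condition. The coefficients are smooth, while the bounded domain $\cO\subseteq\R^d$ only has to satisfy the capacity density condition. Suppose that the forcing noise is active at the boundary, $0<\tau\le1$ and $\alpha>\max\{1,d(1/\tau-1)\}$. Then at each positive time the solution lies in $\Bes(\cO)$ with probability one or zero, according as $\dist(\cdot,\partial\cO)^{1-\alpha}$ lies in $L^\tau(\cO)$ or not. We deduce that the optimal rate of adaptive approximation in $L^p(\cO)$ equals $\frac1\delta(1+\frac{d-\delta}{p})$, where $\delta$ is the inner Minkowski dimension of the boundary. This holds for all $1\le p<\infty$ on every bounded simply connected planar domain, and for an explicit range of $p$ in higher dimensions.
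\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we find the exact smoothness, in the Besov spaces that govern adaptive approximation, of the solution to
\begin{equation}\label{eq:SPDE}
\left\{\begin{aligned}
\dd u&=\big[\nabla\cdot(a\nabla u)+f(u)\big]\,\dd t+\sum_{n\in\N}\big[b_n\cdot\nabla u+g_n(u)\big]\,\dd W_n &&\text{in }\cO,\\
u&=0\ \text{ on }\partial\cO,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
The coefficients are smooth and satisfy the stochastic parabolicity condition. The bounded open set $\cO\subseteq\R^d$, $d\ge2$, may be very rough, since we only require the capacity density condition. This admits all Lipschitz domains, the von Koch snowflake, and every bounded simply connected domain in the plane. Precise assumptions are given in Section~\ref{sec:prelim}.

The problem originates in numerical analysis. Roughly speaking, $N$ adaptively chosen wavelets or finite elements approximate a function in $L^p(\cO)$ with error $N^{-\alpha/d}$ when the function belongs to
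\begin{equation}\label{eq:scale}
\Bes(\cO),\qquad \frac1\tau=\frac\alpha d+\frac1p,
\end{equation}
see \cite{DeV}. For large $\alpha$ we have $\tau<1$, and these spaces are only quasi-Banach spaces. With this in view, Cioica-Licht, Cox and Veraar \cite{CCV} constructed a stochastic integral in quasi-Banach spaces and applied it to the stochastic heat equation on $\R^d$. On a domain there is a further obstacle. The noise moves the solution while the boundary condition holds it at zero, so that smooth data need not produce a smooth solution. The question behind \cite{CDK,CKLL,CCV} is how much smoothness survives in the scale \eqref{eq:scale}.

Our answer is an integral test. Let $\rho$ be the distance to $\partial\cO$. Suppose that the coefficients are deterministic and independent of time, and that the forcing noise is active at the boundary (Definition~\ref{def:active}). Theorem~\ref{thm:test} states that for $0<\tau\le1$, $\alpha>\max\{1,d(1/\tau-1)\}$ and every $t>0$,
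\begin{equation}\label{eq:test}
\P\big(u(t)\in\Bes(\cO)\big)=
\begin{cases}
1&\text{if }\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty,\\[2pt]
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus in the quasi-Banach range the regularity is independent of the operator, the gradient noise and the nonlinearity. It depends on the domain only through the volume of its boundary layers. The test remains valid for $\tau>1$ as long as $\alpha\tau<2$, and it can fail when $\tau>1$ and $\alpha\tau>2$ (Proposition~\ref{prop:sharp}). Its positive half extends, for almost every $t$, to random and time-dependent coefficients (Theorem~\ref{thm:random}).

As a consequence we obtain the optimal rate of adaptive approximation in $L^p(\cO)$ by piecewise polynomials. By Theorem~\ref{thm:rate} it is almost surely equal to
\begin{equation}\label{eq:rate}
r^*=\frac1\delta\Big(1+\frac{d-\delta}{p}\Big),
\end{equation}
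where $\delta\in[d-1,d]$ is the inner Minkowski dimension of $\partial\cO$. This holds for all $1\le p<\infty$ if $d=2$, for $p\le 3$ if $d=3$, and for $p\le d/(d-2)$ in general. The range of $p$ grows with $\delta$. Uniform refinement gives at most the rate $\frac\delta d r^*$. Hence in this range adaptivity improves the rate by a factor of at least $d/\delta$, even on a ball.

There are two difficulties. The first is that the weighted $L^q$-theory of SPDEs requires $q\ge2$. For such $q$ the $L^q$-norm is sensitive to reentrant corners and to rare large values caused by the gradient noise. The key observation is that these effects disappear as $q\downarrow1$. We therefore apply It\^o's formula to $(u^2+\phi^2)^{q/2}$ with $1<q\le2$, where $\phi$ is the distance to the boundary, cut off at the scale under consideration. This choice of $\phi$ balances the singular It\^o correction against Hardy's inequality without any loss. The Besov quasi-norm is then split into Whitney cubes, each of which is controlled by a scalar It\^o process. In particular, the vector-valued integral of \cite{CCV} is not needed.

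The second difficulty is to prove irregularity, almost surely, for a non-Gaussian solution near a boundary that may have no tangents. Here we reflect one Brownian motion during a time interval of length comparable to $h^2$. We show that, with probability bounded below, this changes the solution on a Whitney cube of side $h$ by an amount of order $h$ which no polynomial can absorb.

Let us describe earlier work. The loss of regularity at the boundary was studied by Flandoli \cite{Fla} and by Krylov \cite{Kry94}, who introduced weighted Sobolev spaces to handle it. For the effect of gradient noise see \cite{Kry03,Ger}, and for Schauder estimates under a compatibility condition see \cite{Du}. Kim \cite{Kim14} combined It\^o's formula for $|u|^q$, $q\ge2$, with Hardy's inequality to treat non-smooth domains. Our Proposition~\ref{prop:Lq} builds on this idea. The passage from weighted estimates to the scale \eqref{eq:scale} is due to Dahlke and DeVore \cite{DD}. It was carried out for SPDEs on Lipschitz domains in \cite{CDK,CKLL}, and for semilinear equations in \cite{CD}. For linear equations with gradient noise and $p\ge2$, these results give
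\[
\alpha<\frac{2+\kappa}{p}\cdot\frac{d}{d-1},
\]
where $\kappa\in(0,1)$ is an unspecified constant that comes from \cite{Kim14}. They allow data of finite smoothness, but the bound does not improve for smooth data. In the plane it tends to $0$ as $p\to\infty$, whereas we show that the true threshold is $2+2/p$.

Without gradient noise, the full range of weights is available on $C^1$-domains \cite{Kim04}. Together with \cite{CKLL} it gives all $\alpha<\frac{d}{d-1}(1+\frac1p)$ for $p\ge2$. Polygons are treated in \cite{CKL,KLS}, and the deterministic heat equation on rough domains in \cite{Seo}. In the opposite direction, Lindner \cite{Lin} bounded the Sobolev regularity of the stochastic heat equation on non-convex polygons. Cioica-Licht and Weimar \cite{CW} bounded the regularity in \eqref{eq:scale} for the Poisson equation on particular $C^1$-domains. We know of no earlier result that identifies the limiting smoothness of an SPDE in \eqref{eq:scale} on general domains. The role of the Minkowski dimension has a precedent in the study of heat content \cite{vdB}.

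The paper is organized as follows. Section~\ref{sec:prelim} fixes the assumptions and reduces Besov norms and approximation errors to sums over Whitney cubes. These sums are estimated from above in Section~\ref{sec:upper} and from below in Section~\ref{sec:lower}. Section~\ref{sec:main} contains the main results, examples, and a counterexample outside our range of parameters. Two auxiliary results of a standard nature are proved in the appendices.

\smallskip
\noindent\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$, and $A\eqsim B$ if also $B\lesssim A$. The constants $c,C>0$ may change from line to line. They may depend on $\cO$, $T$, the bounds on the data and the fixed exponents, but never on a cube or its side length. We write $\lb v,w\rb=\int_\cO vw\,\dd x$, and $D^kv$ is the tensor of all derivatives of order $k$. For a continuous process $Y$, the notation $\dd Y\le F\,\dd t+\dd m$ means that $Y-\int F\,\dd t-m$ is non-increasing for some continuous local martingale $m$.

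\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and Whitney cubes}
Throughout, $d\ge2$, $\cO\subseteq\R^d$ is a non-empty bounded open set, and $\rho(x)=\dist(x,\R^d\setminus\cO)$.

\begin{definition}
The set $\cO$ satisfies the \emph{capacity density condition} if there is a $c>0$ such that for all $x\in\partial\cO$ and $r>0$,
\[
\inf\Big\{\int|\nabla\varphi|^2\,\dd y:\ \varphi\in C_c^\infty(B(x,2r)),\ \varphi\ge1\text{ on }\overline{B(x,r)}\setminus\cO\Big\}\ge c\,r^{d-2}.
\]
\end{definition}

The condition holds if each set $B(x,r)\setminus\cO$ contains a $(d-1)$-dimensional disc of radius comparable to $r$. For $d=2$ a continuum of diameter comparable to $r$ suffices. We assume the condition from now on. By \cite{Anc,Lew} it implies Hardy's inequality
\begin{equation}\label{eq:Hardy}
\int_\cO \rho^{-2}v^2\,\dd x\lesssim\int_\cO|\nabla v|^2\,\dd x,\qquad v\in H^1_0(\cO).
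\end{equation}
After a dyadic parabolic rescaling we may and do assume that $\operatorname{diam}\cO\le1$.

Let $\cW$ be the Whitney decomposition of $\cO$ into dyadic cubes \cite[Chapter~VI]{Ste}. A cube $Q\in\cW$ has center $x_Q$ and side length $h_Q\le1$, and we set $\cW_j=\{Q\in\cW:h_Q=2^{-j}\}$. On the concentric double $2Q$ we have $h_Q/2\le\rho\le6\sqrt d\,h_Q$. Consequently,
\begin{equation}\label{eq:Whitney}
\int_\cO\rho^{-\theta}\,\dd x\eqsim\sum_{Q\in\cW}h_Q^{d-\theta},\qquad\theta\in\R .
\end{equation}
Integration along parallel lines shows that
\begin{equation}\label{eq:one}
\int_\cO\rho^{-\theta}\,\dd x=\infty\qquad\text{for all }\theta\ge1 .
\end{equation}
The (upper) \emph{inner Minkowski dimension} of $\partial\cO$ is
\[
\delta=\inf\Big\{\beta:\sum_{Q\in\cW}h_Q^\beta<\infty\Big\}\in[d-1,d].
\]
For a Lipschitz domain, the integral in \eqref{eq:Whitney} is finite if and only if $\theta<1$, so that $\delta=d-1$.

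\subsection{Besov spaces and nonlinear approximation}
The space $\Bes(\cO)$ consists of the restrictions to $\cO$ of the elements of $\Bes(\R^d)$, with the quotient quasi-norm. For $K\in\N$ and $v\in C^\infty(\cO)$ we set
\[
\|v\|_{K,Q}=\sum_{k=0}^Kh_Q^k\sup_{\frac32Q}|D^kv|,\qquad
\Theta(v)=\Theta_{K,\alpha,\tau}(v)=\sum_{Q\in\cW}h_Q^{d-\alpha\tau}\|v\|_{K,Q}^\tau .
\]
We call $(\psi_Q)_{Q\in\cW}$ a \emph{test family of order $K$} if each $\psi_Q$ is smooth and supported in the interior of $Q$, satisfies $|D^k\psi_Q|\le C_kh_Q^{-d-k}$ for all $k$, and is orthogonal to the polynomials of degree less than $K$.

\begin{lemma}\label{lem:Besov}
Let $0<\tau<\infty$ and $d(1/\tau-1)_+<\alpha<K$, and let $(\psi_Q)$ be a test family of order $K$. Then for $v\in C^\infty(\cO)$,
\[
\sum_{Q\in\cW}h_Q^{d-\alpha\tau}|\lb v,\psi_Q\rb|^\tau\lesssim\|v\|_{\Bes(\cO)}^\tau\lesssim\Theta(v).
\]
\end{lemma}

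\begin{proof}
By the theorem on local means \cite[Theorem~1.15]{Tri08}, the sum on the left is bounded by $C\|\tilde v\|^\tau_{\Bes(\R^d)}$ for every extension $\tilde v$ of $v$.

For the second inequality we use the atomic decomposition theorem \cite[Theorem~1.19]{Tri06}. For our parameters it needs no moment conditions and reads as follows. If $v_Q$ is supported in $\frac32Q$ and $|D^kv_Q|\le\lambda_Qh_Q^{-k}$ for $k\le K$, then $\|\sum_Qv_Q\|^\tau_{\Bes(\R^d)}\lesssim\sum_Qh_Q^{d-\alpha\tau}\lambda_Q^\tau$. Apply this to $v_Q=\chi_Qv$, where $(\chi_Q)$ is a Whitney partition of unity.
\end{proof}

Fix $1\le p<\infty$ and $K\in\N$. The error of \emph{best $N$-term approximation} is
\[
\sigma_N(v)=\inf\Big\|v-\sum_{i=1}^N\one_{P_i}\pi_i\Big\|_{L^p(\cO)},
\]
where the $P_i$ are arbitrary dyadic cubes in $\R^d$ and the $\pi_i$ are polynomials of degree less than $K$. For comparison, let $e_j(v)$ be the error of best approximation in $L^p(\cO)$ by piecewise polynomials of degree less than $K$ on the uniform dyadic grid of width $2^{-j}$. About $2^{jd}$ cells of this grid meet $\cO$.

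\begin{lemma}\label{lem:approx}
Let $v\in C^\infty(\cO)$, let $(\psi_Q)$ be a test family of order $K$, and put $c_Q=h_Q^{d/p}|\lb v,\psi_Q\rb|$.
\begin{enumerate}
\item If $0<\alpha\le K$ and $1/\tau=\alpha/d+1/p$, then $\sigma_N(v)\lesssim N^{-\alpha/d}\Theta(v)^{1/\tau}$.
\item If $\sigma_N(v)=O(N^{-r})$, then $\sum_Qc_Q^\tau<\infty$ whenever $0<1/\tau<r+1/p$.
\item $\sum_{Q\in\cW_j}c_Q^p\lesssim e_j(v)^p$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $0<\Theta(v)<\infty$. Put $z_Q=h_Q^{d/p}\|v\|_{K,Q}$, so that $\sum_Qz_Q^\tau=\Theta(v)$, and define $\lambda$ by $N\lambda^\tau=\Theta(v)$. If $z_Q<\lambda$, approximate $v$ on $Q$ by zero. Otherwise divide $Q$ into $2^{kd}$ equal cubes, with $k$ maximal such that $2^{kd}\le(z_Q/\lambda)^\tau$, and use a Taylor polynomial on each. At most $N$ cubes are used in total. The $L^p(Q)$-error is at most $z_Q$ in the first case and at most $Cz_Q(z_Q/\lambda)^{-\tau K/d}$ in the second. Since $p\tau K/d\ge p-\tau$, its $p$-th power is at most $C\lambda^{p-\tau}z_Q^\tau$ in both cases. Summation gives $\sigma_N(v)^p\lesssim N\lambda^p$, which is the claim.

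(ii), (iii) If $w$ is a polynomial of degree less than $K$ on $Q$, then $c_Q\lesssim\|v-w\|_{L^p(Q)}$ by H\"older's inequality. This proves (iii). A dyadic cube is strictly contained in at most one Whitney cube. Hence $\sum_{i\le N}\one_{P_i}\pi_i$ is a polynomial on all but at most $N$ Whitney cubes. The decreasing rearrangement of $(c_Q)$ therefore satisfies $N(c^*_{2N})^p\le\sum_{i>N}(c_i^*)^p\lesssim\sigma_N(v)^p$, and (ii) follows.
\end{proof}

\subsection{The equation}

\begin{setting}\label{set}
Let $0<T<\infty$ and let $(W_n)_{n\in\N}$ be independent Brownian motions with respect to a normal filtration on $(\Omega,\mathcal F,\P)$. The coefficients $a$ and $b=(b_n)$ are functions of $(\omega,t,x)\in\Omega\times[0,T]\times\R^d$, with values in the symmetric $d\times d$ matrices and in $\ell^2(\R^d)$, respectively. The functions $f$ and $g=(g_n)$ depend in addition on $y\in\R$ and take values in $\R$ and $\ell^2$. All four are progressively measurable and smooth in $(x,y)$, and each of their $(x,y)$-derivatives of order $\ge0$ is bounded uniformly in all variables. For some $\nu>0$,
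\begin{equation}\label{eq:parabolic}
a\xi\cdot\xi-\frac12\sum_{n\in\N}(b_n\cdot\xi)^2\ge\nu|\xi|^2,\qquad\xi\in\R^d .
\end{equation}
The initial value $u_0$ is the restriction to $\cO$ of a function in $C_b^\infty(\R^d)$.
\end{setting}

We write $L=\nabla\cdot a\nabla$, $f(u)=f(\omega,t,x,u(t,x))$, and likewise for $g$. By the variational theory \cite{LR}, equation \eqref{eq:SPDE} has a unique adapted solution
\[
u\in L^2\big(\Omega;C([0,T];L^2(\cO))\big)\cap L^2\big(\Omega\times(0,T);H^1_0(\cO)\big).
\]

\begin{definition}\label{def:active}
The equation is \emph{autonomous} if $a,b,f,g$ do not depend on $(\omega,t)$. The noise of an autonomous equation is \emph{active at the boundary} if for every $x\in\partial\cO$ there is an $n\in\N$ such that $b_n\equiv0$ and $g_n(x,0)\ne0$.
\end{definition}

The standard example is a forcing noise which is independent of the gradient noise and whose variance does not vanish on $\partial\cO$.

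The next proposition, proved in Appendix~\ref{app:A}, allows us to work with bounded solutions that are smooth inside $\cO$.

\begin{proposition}\label{prop:bounded}
Assume Setting~\ref{set}.
\begin{enumerate}
\item Almost surely, $\sup_{t\le T}\|u(t)\|_{L^\infty(\cO)}<\infty$. For every $M\ge\|u_0\|_\infty$ there is a stopping time $T_M$ such that the solution $u_M$ of \eqref{eq:SPDE}, with $(f,g)$ replaced by $\one_{[0,T_M]}(f,g)$, satisfies $|u_M|\le M$. It coincides with $u$ on the event $\{\sup_{t\le T}\|u(t)\|_\infty\le M\}$.
\item If $|u|\le M$ for a constant $M$, then $\chi u\in L^2(\Omega;C([0,T];H^k(\R^d)))$ for all $k\in\N$ and $\chi\in C_c^\infty(\cO)$. In particular, \eqref{eq:SPDE} holds pointwise in $\cO$.
\end{enumerate}
\end{proposition}

The equation for $u_M$ satisfies Setting~\ref{set} with the same $a$ and the same bounds as the original equation.

\subsection{The Dirichlet semigroup}
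If $a$ depends only on $x$, we write $(S(t))_{t\ge0}$ for the semigroup generated by $L$ with Dirichlet boundary condition. It is symmetric, positive, and contractive on $L^1(\cO)$ and $L^\infty(\cO)$. It is also the transition semigroup of the diffusion with generator $L$, killed on leaving $\cO$. The following consequences of the capacity density condition are derived in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:semigroup}
There is a $\gamma\in(0,1)$ such that for all $x\in\cO$ and $t,r>0$,
\begin{align}
S(t)\one(x)&\lesssim\big(\rho(x)/\sqrt t\big)^\gamma,\label{eq:decay}\\
\int_0^\infty S(s)\one_{\{\rho\le r\}}(x)\,\dd s&\lesssim r^2.\label{eq:occupation}
\end{align}
\end{lemma}

\section{Boundary layers I: upper estimates}\label{sec:upper}

In this section we bound $\Theta(u)$. We first estimate the $L^q$-norm of $u$ in a boundary layer, for $1<q\le2$. We then pass to derivatives on Whitney cubes, and finally we sum over the layers.

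\smallskip
\noindent\textbf{Notation.} We assume Setting~\ref{set}. For $q\in(1,2]$ and $h\in(0,1]$ we write
\[
I(h)=\int_\cO(\rho+h)^{q-2}\,\dd x,\qquad \Sigma(h)=\{x\in\cO:\rho(x)\le6\sqrt d\,h\}.
\]
Note that
\begin{equation}\label{eq:I}
1\lesssim I(h)\lesssim h^{q-2},\qquad h^q|\Sigma(h)|\lesssim h^2I(h).
\end{equation}

\subsection{Moments of order at most two}

\begin{proposition}\label{prop:Lq}
Let $q\in(1,2]$. For all $h\in(0,1]$,
\begin{equation}\label{eq:Lq1}
\E\int_0^T\!\!\int_\cO\frac{|u|^q}{(\rho+h)^2}\,\dd x\,\dd t\lesssim I(h).
\end{equation}
If $a$ depends only on $x$, then for all $t\in(0,T]$ also
\begin{align}
\E\int_{\Sigma(h)}|u(t)|^q\,\dd x&\lesssim\min\{1,h^2/t\}+h^2I(h),\label{eq:Lq2}\\
\E\,|u(t,x)|^2&\lesssim\big(\rho(x)/\sqrt t\big)^\gamma\qquad\text{for a.e. }x\in\cO.\label{eq:Lq3}
\end{align}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded} and Fatou's lemma we may assume that $u$ is bounded. The bound will not enter the constants.

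\emph{Step 1: a pointwise inequality.} Let $\tilde\rho\in C^\infty(\cO)$ be a regularized distance, so that $\tilde\rho\eqsim\rho$, $|\nabla\tilde\rho|\lesssim1$ and $|D^2\tilde\rho|\lesssim1/\rho$, see \cite[Chapter~VI]{Ste}. The function $\phi=(\tilde\rho^2+h^2)^{1/2}$ satisfies
\[
\phi\eqsim\rho+h\lesssim1,\qquad|\nabla\phi|\lesssim1,\qquad|L\phi|\lesssim\phi^{-1},\qquad|L(\phi^q)|\lesssim\phi^{q-2}.
\]
Put
\[
\Psi(y,z)=(y^2+z^2)^{q/2},\qquad R=(u^2+\phi^2)^{1/2},\qquad V=R^q-\phi^q .
\]
At the point $(u,\phi)$ we have
\[
\Psi_{yy}\ge q(q-1)R^{q-2},\quad|D^2\Psi|\lesssim R^{q-2}\le\phi^{q-2},\quad|\Psi_y|\le q|u|^{q-1},\quad|\Psi_z|\le q\phi^{q-1}.
\]
It\^o's formula at a fixed $x\in\cO$ and the chain rule for $L$ give
\[
\dd V=(LV+\mathcal R)\,\dd t+\sum_n\Psi_y\,(b_n\cdot\nabla u+g_n(u))\,\dd W_n,
\]
where
\begin{align*}
\mathcal R={}&-\Psi_{yy}\Big(a\nabla u\cdot\nabla u-\tfrac12|b\cdot\nabla u+g(u)|_{\ell^2}^2\Big)-2\Psi_{yz}\,a\nabla u\cdot\nabla\phi\\
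&-\Psi_{zz}\,a\nabla\phi\cdot\nabla\phi-\Psi_zL\phi+L(\phi^q)+\Psi_yf(u).
\end{align*}
By \eqref{eq:parabolic}, the large bracket is at least $\frac\nu2|\nabla u|^2-C$. The mixed term is absorbed by Young's inequality. Moreover, $|u|^{q-1}\le1+|u|^q\le V+C\phi^{q-2}$. We obtain constants $c,C_0,C>0$ with
\[
\mathcal R\le-cR^{q-2}|\nabla u|^2+C_0V+C\phi^{q-2}.
\]

Since $\Psi_y(0,\phi)=0$ and $\Psi_z(0,\phi)=q\phi^{q-1}$, we have
\begin{equation}\label{eq:gradV}
|\nabla V|\lesssim h^{q-2}|u|\,(1+|\nabla u|).
\end{equation}
As $V$ is a Lipschitz function of $(x,u)$ that vanishes for $u=0$, it belongs to $L^2(\Omega\times(0,T);H^1_0(\cO))$. Let $\chi\ge0$ be Lipschitz with compact support in $\cO$. We integrate against $e^{-C_0t}\chi$ and take expectations. For $0\le t_1\le t_2\le T$ this gives
\begin{equation}\label{eq:weak}
\begin{aligned}
\Big[e^{-C_0t}\,\E\lb V(t),\chi\rb\Big]_{t_1}^{t_2}
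&+\E\int_{t_1}^{t_2}e^{-C_0t}\int_\cO\big(a\nabla V\cdot\nabla\chi+cR^{q-2}|\nabla u|^2\chi\big)\,\dd x\,\dd t\\
&\le C(t_2-t_1)\lb\phi^{q-2},\chi\rb .
\end{aligned}
\end{equation}

\emph{Step 2: proof of \eqref{eq:Lq1}.} Take $\chi=\min\{1,(\rho/\eps-1)_+\}$, so that $|\nabla\chi|\le2\rho^{-1}\one_{\{\rho\le2\eps\}}$. By \eqref{eq:gradV} and \eqref{eq:Hardy}, the term containing $\nabla\chi$ tends to zero as $\eps\downarrow0$. Since $V\ge0$ and $V(0)\le|u_0|^q$, we get
\[
\E\int_0^T\!\!\int_\cO R^{q-2}|\nabla u|^2\,\dd x\,\dd t\lesssim1+I(h)\lesssim I(h).
\]
The function $H=R^{q/2}-\phi^{q/2}$ belongs to $H^1_0(\cO)$ for almost all $(\omega,t)$, and
\[
|\nabla H|^2\lesssim R^{q-2}|\nabla u|^2+\phi^{q-2},\qquad|u|^q\le2H^2+2\phi^q .
\]
Hardy's inequality for $H$ now yields \eqref{eq:Lq1}.

\emph{Step 3: proof of \eqref{eq:Lq2} and \eqref{eq:Lq3}.} If $a$ depends only on $x$, then \eqref{eq:weak} shows that $\bar V=e^{-C_0t}\,\E V$ is a weak subsolution of $\partial_t\bar V=L\bar V+C\phi^{q-2}$. It belongs to $L^2(0,T;H_0^1(\cO))\cap C([0,T];L^2(\cO))$. By the comparison principle,
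\begin{equation}\label{eq:comparison}
\E V(t)\lesssim S(t)\one+\int_0^tS(s)\phi^{q-2}\,\dd s .
\end{equation}
For $q=2$ we have $V=u^2$, and \eqref{eq:Lq3} follows from \eqref{eq:decay}.

For general $q$ we integrate \eqref{eq:comparison} over $\Sigma=\Sigma(h)$. By symmetry and \eqref{eq:occupation}, the second term contributes
\[
\Big\lb\phi^{q-2},\int_0^tS(s)\one_\Sigma\,\dd s\Big\rb\lesssim h^2I(h).
\]
The first term contributes at most $|\cO|$. As $S(s)\one$ decreases in $s$, it also contributes at most $t^{-1}\int_0^t\lb\one,S(s)\one_\Sigma\rb\,\dd s\lesssim h^2/t$. Now \eqref{eq:Lq2} follows from $|u|^q\le V+\phi^q$ and \eqref{eq:I}.
\end{proof}

\subsection{Derivatives on a Whitney cube}
The usual interior estimates involve second moments, which we cannot afford. The following version involves $q$-th moments only.

\begin{proposition}\label{prop:interior}
Let $q\in(1,2]$ and $K\in\N$, and suppose that $|u|\le M$. Then for $Q\in\cW$, $h=h_Q$ and $t\in[0,T]$,
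\[
\E\|u(t)\|_{K,Q}^q\lesssim e^{-ct/h^2}+h^q+h^{-2-d}\int_0^te^{-c(t-s)/h^2}\,\E\int_{2Q}|u(s)|^q\,\dd x\,\dd s .
\]
If $f$ and $g$ do not depend on $y$, the constants do not depend on $M$.
\end{proposition}

\begin{proof}
Put $v(s,z)=u(h^2s,x_Q+hz)$ for $z\in P=(-1,1)^d$. With rescaled coefficients and Brownian motions, for which we keep the notation,
\[
\dd v=\big[\nabla\cdot(a\nabla v)+h^2f(v)\big]\,\dd s+\sum_n\big[b_n\cdot\nabla v+hg_n(v)\big]\,\dd W_n .
\]
Since $h\le1$, the bounds of Setting~\ref{set} are preserved. Let $\zeta(z)=\dist(z,\partial P)\le1$ and $\kappa=d+2$, and fix an integer $J>K+d/2$. Define
\[
E_k=\int_P\zeta^{2(\kappa+k)}|D^kv|^2\,\dd z\ \le\ F_k=\int_P\zeta^{2(\kappa+k-1)}|D^kv|^2\,\dd z .
\]
We need two weighted inequalities. Both are obtained by rescaling an unweighted inequality to the Whitney cubes of $P$, on each of which $\zeta$ is comparable to the side length. Moser's inequality \eqref{eq:Moser} gives, after summation over these cubes,
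\begin{equation}\label{eq:wMoser}
\int_P\zeta^{2(\kappa+k)}\big(|D^k[f(v)]|^2+|D^k[g(v)]|^2_{\ell^2}\big)\,\dd z\lesssim1+\sum_{i\le k}E_i .
\end{equation}
This is the only place where $M$ enters. The Sobolev embedding gives
\begin{equation}\label{eq:wSob}
\sup_P\zeta^{\kappa+d/2}|v|+\sum_{k\le K}\sup_{\{\zeta\ge1/4\}}|D^kv|\lesssim\Big(\sum_{k\le J}E_k\Big)^{1/2}.
\end{equation}

Apply It\^o's formula to $E_k$ and integrate by parts once. By \eqref{eq:parabolic}, the terms that are quadratic in $D^{k+1}v$ sum to at most $-2\nu F_{k+1}$. In every other term coming from $a$ and $b$, a derivative falls on a coefficient or on the weight. Since $|\nabla\zeta|\le1$, these terms are bounded by $\eps F_{k+1}+C_\eps\sum_{i\le k}F_i$. The terms containing $f$ or $g$ are estimated by Young's inequality and \eqref{eq:wMoser}. Altogether,
\[
\dd E_k\le\Big[-\nu F_{k+1}+C\sum_{i\le k}F_i+Ch^2\Big]\,\dd s+\dd m,\qquad0\le k\le J .
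\]
Set $X=h^2+\sum_{k=0}^J\lambda^kE_k$. If $\lambda>0$ is a small enough constant, then for $1\le i\le J+1$ the resulting coefficient of $F_i$ is at most $-\frac\nu2\lambda^{i-1}$. Using $E_i\le F_i$ we find
\[
\dd X\le\big[-cX+CF_0+Ch^2\big]\,\dd s+\dd m .
\]
Because $2\kappa-2\ge\kappa+d/2$, inequality \eqref{eq:wSob} implies $F_0\lesssim X^{1/2}\|v\|_{L^1(P)}$.

The function $x\mapsto x^{q/2}$ is increasing and concave, and $X\ge h^2$. Hence
\begin{align*}
\dd X^{q/2}&\le\big[-cX^{q/2}+CX^{(q-1)/2}\|v\|_{L^1(P)}+Ch^q\big]\,\dd s+\dd m\\
&\le\big[-\tfrac c2X^{q/2}+C\|v\|_{L^q(P)}^q+Ch^q\big]\,\dd s+\dd m,
\end{align*}
where the last step uses Young's inequality. Multiply by $e^{cs/2}$, localize, and take expectations using Fatou's lemma. We have $X(0)\lesssim1$, and $\|u(h^2s)\|_{K,Q}\lesssim X(s)^{1/2}$ by \eqref{eq:wSob}. The claim follows by scaling back.
\end{proof}

\subsection{Summation over the layers}

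\begin{proposition}\label{prop:sum}
Let $0<\tau\le2$, $\alpha>0$, $\alpha\ne1$ and $K\in\N$, and assume that $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty$.
\begin{enumerate}
\item If $\alpha\tau\le2$, then $\int_0^T\Theta(u(t))\,\dd t<\infty$ almost surely.
\item If $\alpha\tau<2$ and $a$ depends only on $x$, then for each $t\in(0,T]$ we have $\Theta(u(t))<\infty$ almost surely.
\end{enumerate}
If $f$ and $g$ do not depend on $y$, these random variables have finite expectation.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded} it suffices to bound the expectations when $|u|\le M$. The constants will depend on $M$ only through Proposition~\ref{prop:interior}, so the last assertion will follow from Fatou's lemma.

Put $\theta=(\alpha-1)\tau\ne0$. By \eqref{eq:one} we have $\theta<1$. If $\tau>1$, let $q=\tau$. If $\tau\le1$, choose $q\in(1,2]$ with $q+\theta<2$. In both cases $q\ge\tau$. Moreover, $q+\theta<2$ unless $\alpha\tau=2$, and $\alpha\tau=2$ forces $\tau>1$.

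For $h=2^{-j}$ set
\[
A_j(t)=h^d\sum_{Q\in\cW_j}\E\|u(t)\|_{K,Q}^q,\qquad U_j(t)=\E\int_{\Sigma(h)}|u(t)|^q\,\dd x .
\]
The cubes $2Q$, $Q\in\cW_j$, lie in $\Sigma(h)$ and have bounded overlap. Proposition~\ref{prop:interior} therefore gives
\begin{equation}\label{eq:Aj}
A_j(t)\lesssim|\Sigma(h)|\big(e^{-ct/h^2}+h^q\big)+h^{-2}\int_0^te^{-c(t-s)/h^2}U_j(s)\,\dd s .
\end{equation}
Integrating in time and using \eqref{eq:Lq1} and \eqref{eq:I}, we obtain
\begin{equation}\label{eq:Aj1}
\int_0^TA_j(t)\,\dd t\lesssim h^q|\Sigma(h)|+\int_0^TU_j(t)\,\dd t\lesssim h^2I(h).
\end{equation}
In case (ii) we use \eqref{eq:Lq2} instead. It gives $U_j(s)\lesssim1$ for $s\le t/2$, and $U_j(s)\le C_th^2I(h)$ for $s\ge t/2$. Since $e^{-ct/(2h^2)}\lesssim h^2/t$, we get from \eqref{eq:Aj} that
\begin{equation}\label{eq:Aj2}
A_j(t)\le C_t\,h^2I(h).
\end{equation}

Suppose that $q+\theta<2$. The inequality $x^\tau\le1+x^q$, applied to $x=\|u(t)\|_{K,Q}/h_Q$, yields
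\[
\E\,\Theta(u(t))\le\sum_{Q\in\cW}h_Q^{d-\theta}+\sum_{j\ge0}2^{j(q+\theta)}A_j(t).
\]
The first sum is finite by \eqref{eq:Whitney}. By \eqref{eq:Aj1} and \eqref{eq:Aj2}, it remains to note that
\[
\sum_{j\ge0}2^{-j(2-q-\theta)}I(2^{-j})=\int_\cO\sum_{j\ge0}2^{-j(2-q-\theta)}(\rho+2^{-j})^{q-2}\,\dd x\lesssim\int_\cO(1+\rho^{-\theta})\,\dd x<\infty .
\]
Here we split the inner sum at $2^{-j}=\rho$ and used $\theta\ne0$.

Finally, suppose that $\alpha\tau=2$, so that $q=\tau$ and $\theta=2-q>0$. The first inequality in \eqref{eq:Aj1} gives
\[
\E\int_0^T\Theta(u(t))\,\dd t=\sum_{j\ge0}4^j\int_0^TA_j(t)\,\dd t\lesssim\int_\cO\rho^{-\theta}\,\dd x+\E\int_0^T\!\!\int_\cO\frac{|u|^q}{\rho^2}\,\dd x\,\dd t .
\]
The last term is finite, as is seen by letting $h\downarrow0$ in \eqref{eq:Lq1}.
\end{proof}

\section{Boundary layers II: lower estimates}\label{sec:lower}

We now show that, on a Whitney cube of side $h$, the solution is at distance at least $ch$ from all polynomials of a given degree with probability bounded below. We first construct test functions that detect the boundary, and then we reflect the noise.

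\smallskip
\noindent\textbf{Notation.} We assume Setting~\ref{set}. The equation is autonomous and its noise is active at the boundary. We write $\cG_t$ for the completed $\sigma$-algebra generated by the $W_n(s)$, $s\le t$, $n\in\N$. The integer $K\ge1$ is fixed.

\subsection{Test functions that detect the boundary}
Fix $\eta\in C_c^\infty((-\frac12,\frac12)^d)$ with $\eta\ge0$ and $\int\eta=1$. For $Q\in\cW$ and $h=h_Q$ put
\[
\eta_Q=h^{-d}\eta\Big(\frac{\cdot-x_Q}{h}\Big),\qquad
\psi_Q=\big(h^2\,\nabla\cdot a(x_Q)\nabla\big)^K\eta_Q,\qquad y_Q(s)=\lb\one,S(s)\psi_Q\rb .
\]
Then $(\psi_Q)$ is a test family of order $K$, and $|y_Q|\le\|\psi_Q\|_1\lesssim1$. Although $y_Q(0)=0$, the function $y_Q$ cannot stay small.

\begin{lemma}\label{lem:detect}
There is a $\Lambda>0$ such that for all sufficiently small $Q\in\cW$,
\[
\int_0^{\Lambda h_Q^2}y_Q(s)^2\,\dd s\eqsim h_Q^2 .
\]
\end{lemma}

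\begin{proof}
Only the lower bound needs proof. Let $h=h_Q$ and $G(s)=\lb\one,S(h^2s)\eta_Q\rb$. Since $\eta_Q$ lies in the domain of every power of $L$, the function $G$ is smooth on $[0,\infty)$, and
\[
G^{(k)}(s)=\lb\one,S(h^2s)(h^2L)^k\eta_Q\rb .
\]
We have $G(0)=1$. Moreover, $G^{(k)}(0)=0$ for $k\ge1$, because $L$ is in divergence form. By symmetry and \eqref{eq:decay} there is a $\Lambda$, independent of $Q$, with $G(\Lambda)\le\frac12$. Taylor's formula gives
\[
\frac12\le|G(\Lambda)-G(0)|\le\frac{\Lambda^{K-1}}{(K-1)!}\int_0^\Lambda|G^{(K)}(s)|\,\dd s .
\]
The smoothness of $a$ implies $\|(h^2L)^K\eta_Q-\psi_Q\|_1\lesssim h$, and hence $|G^{(K)}(s)-y_Q(h^2s)|\lesssim h$. For small $h$ it follows that $\int_0^\Lambda|y_Q(h^2s)|\,\dd s\ge c$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Reflecting the noise}

\begin{proposition}\label{prop:lower}
There is a $c_1>0$ with the following property. Let $t\in(0,T]$ and $B_Q=\{|\lb u(t),\psi_Q\rb|>c_1h_Q\}$. If $\beta\in\R$ and $\sum_{Q\in\cW}h_Q^\beta=\infty$, then
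\[
\sum_{Q\in\cW}h_Q^\beta\,\one_{B_Q}=\infty\qquad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
We shall find constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:claim}
\liminf_{h_Q\to0}\P(A\cap B_Q)\ge c_2\,\P(A)\qquad\text{for all }A\in\cG_t .
\end{equation}
This implies the proposition. Indeed, $A=\{\sum_Qh_Q^\beta\one_{B_Q}\le k\}$ belongs to $\cG_t$, and $\sum_Qh_Q^\beta\,\P(A\cap B_Q)\le k$. Each $\cW_j$ is finite, so \eqref{eq:claim} forces $\P(A)=0$.

Up to null sets, $\cG_t$ is generated by $\bigcup_{s<t}\cG_s$. It therefore suffices to prove \eqref{eq:claim} for $A\in\cG_{t_1}$ with $t/2\le t_1<t$ and $\P(A)>0$. Let $Q$ be so small that $t_0:=t-\Lambda h^2\ge t_1$, where $h=h_Q$. By compactness of $\partial\cO$ there is a $c_0>0$ such that for every small $Q$ we can choose an index $n$ with
\[
b_n\equiv0,\qquad|g_n(x_Q,0)|\ge c_0 .
\]

\emph{Step 1: reflection.} Replace $W_n(s)$ by $2W_n(t_0)-W_n(s)$ for $s\ge t_0$, and leave the other Brownian motions unchanged. Let $u'$ be the solution driven by the new sequence. The solution of an autonomous equation is a measurable function of the driving sequence, and the reflection preserves both its law and the event $A$. Hence $(\one_A,u')$ and $(\one_A,u)$ have the same law. The difference $w=u-u'$ vanishes at time $t_0$, and on $[t_0,t]$ it solves
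\begin{equation}\label{eq:w}
\begin{aligned}
\dd w={}&\big[Lw+f(u)-f(u')\big]\,\dd s+\sum_{k\ne n}\big[b_k\cdot\nabla w+g_k(u)-g_k(u')\big]\,\dd W_k\\
&+\big[g_n(u)+g_n(u')\big]\,\dd W_n .
\end{aligned}
\end{equation}
Put $\Xi=\lb w(t),\psi_Q\rb$.

\emph{Step 2: the second moment.} Let $\chi(x)=e^{-|x-x_Q|/h}$, so that $|\nabla\chi|\le\chi/h$ and $\int\chi\lesssim h^d$. We apply It\^o's formula to $\lb w^2,\chi\rb$ and use \eqref{eq:parabolic}, the Lipschitz continuity of $f$ and $g$, and the boundedness of $g_n$. This gives
\[
\dd\lb w^2,\chi\rb\le\big[Ch^{-2}\lb w^2,\chi\rb+Ch^d\big]\,\dd s+\dd m .
\]
Since $A\in\cG_{t_0}$ and $t-t_0=\Lambda h^2$, Gronwall's lemma yields $\E[\one_A\lb w(t)^2,\chi\rb]\lesssim h^{d+2}\P(A)$. As $\Xi^2\lesssim h^{-d}\lb w(t)^2,\chi\rb$, we conclude that
\begin{equation}\label{eq:second}
\E[\one_A\Xi^2]\lesssim h^2\,\P(A).
\end{equation}

\emph{Step 3: correlation with a Gaussian variable.} Let
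\[
Z=\int_{t_0}^ty_Q(t-s)\,\dd W_n(s).
\]
This centered Gaussian variable is independent of $A$, and $\E Z^2\eqsim h^2$ by Lemma~\ref{lem:detect}. We write \eqref{eq:w} in mild form, test it with $\psi_Q$, multiply by $\one_AZ$ and take expectations. The integrals with respect to $W_k$, $k\ne n$, drop out. The integral containing $f$ is bounded by $Ch^2$, so it contributes $O(h^3)$. By It\^o's isometry,
\[
\E[\one_AZ\Xi]=\int_{t_0}^ty_Q(t-s)\,\E\big[\one_A\lb g_n(u(s))+g_n(u'(s)),S(t-s)\psi_Q\rb\big]\,\dd s+O(h^3).
\]
For $s\ge t/2$, inequality \eqref{eq:Lq3} gives
\[
\E\,|g_n(x,u(s,x))-g_n(x_Q,0)|\lesssim|x-x_Q|+\E|u(s,x)|\le C_t\,(h+|x-x_Q|)^{\gamma/2},
\]
and the same holds for $u'$. In time at most $\Lambda h^2$, the diffusion with generator $L$ moves by $O(h)$ in mean. With Jensen's inequality this gives
\[
\big\lb(h+|\cdot-x_Q|)^{\gamma/2},|S(t-s)\psi_Q|\big\rb\le\big\lb S(t-s)(h+|\cdot-x_Q|)^{\gamma/2},|\psi_Q|\big\rb\lesssim h^{\gamma/2}.
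\]
We may thus replace $g_n(u)$ and $g_n(u')$ by the constant $g_n(x_Q,0)$, and obtain
\[
\big|\E[\one_AZ\Xi]-2g_n(x_Q,0)\,\P(A)\,\E Z^2\big|\le C_t\,h^{2+\gamma/2}.
\]
Consequently, for $h$ small enough in terms of $t$ and $\P(A)$,
\begin{equation}\label{eq:corr}
\E[\one_A|Z\Xi|]\ge c\,h^2\,\P(A),
\end{equation}
where $c$ does not depend on $A$ or $t$.

\emph{Step 4: conclusion.} For $\eps>0$ let $A_\eps=A\cap\{|\Xi|>\eps h\}$. By H\"older's inequality and \eqref{eq:second},
\begin{align*}
\E[\one_A|Z\Xi|]&\le\eps h\,\E[\one_A|Z|]+\E[\one_A\Xi^2]^{1/2}\,\E[\one_AZ^4]^{1/4}\,\P(A_\eps)^{1/4}\\
&\lesssim\eps h^2\,\P(A)+h^2\,\P(A)^{3/4}\,\P(A_\eps)^{1/4}.
\end{align*}
In view of \eqref{eq:corr}, there are constants $\eps,c>0$ with $\P(A_\eps)\ge c\,\P(A)$. On $A_\eps$, at least one of $|\lb u(t),\psi_Q\rb|$ and $|\lb u'(t),\psi_Q\rb|$ exceeds $\eps h/2$. By Step 1 these two events have the same probability when intersected with $A$. This proves \eqref{eq:claim} with $c_1=\eps/2$ and $c_2=c/2$.
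\end{proof}

\section{Besov regularity and optimal approximation rates}\label{sec:main}

We are ready to state and prove the main results. Recall that $\cO$ is any bounded open set that satisfies the capacity density condition.

\subsection{The integral test}

\begin{theorem}\label{thm:test}
Assume Setting~\ref{set}, and suppose that the equation is autonomous. Let $0<\tau<\infty$, $\alpha>\max\{1,d(1/\tau-1)\}$ and $t\in(0,T]$.
\begin{enumerate}
\item If $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty$, and if $\tau\le1$ or $\alpha\tau<2$, then $u(t)\in\Bes(\cO)$ almost surely.
\item If $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x=\infty$ and the noise is active at the boundary, then $u(t)\notin\Bes(\cO)$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an integer $K>\alpha$ and put $\theta=(\alpha-1)\tau$.

(i) By \eqref{eq:one} we have $\theta<1$. If $\tau\le1$, this gives $\alpha\tau=\theta+\tau<2$. Thus $\alpha\tau<2$ in any case, and $\tau<2$ because $\alpha>1$. Apply Proposition~\ref{prop:sum}(ii) and Lemma~\ref{lem:Besov}.

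(ii) By \eqref{eq:Whitney} we have $\sum_Qh_Q^{d-\theta}=\infty$. Proposition~\ref{prop:lower} shows that almost surely
\[
\sum_{Q\in\cW}h_Q^{d-\alpha\tau}|\lb u(t),\psi_Q\rb|^\tau\ge c_1^\tau\sum_{Q\in\cW}h_Q^{d-\theta}\one_{B_Q}=\infty .
\]
Apply Lemma~\ref{lem:Besov} again.
\end{proof}

For random and time-dependent coefficients, the positive half of the test holds after integration in time. In this form it also includes the case $\alpha\tau=2$.

\begin{theorem}\label{thm:random}
Assume Setting~\ref{set}. Let $0<\tau<\infty$ and $\alpha>\max\{1,d(1/\tau-1)\}$, and suppose that $\tau\le1$ or $\alpha\tau\le2$. If $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty$, then
\[
\int_0^T\|u(t)\|_{\Bes(\cO)}^\tau\,\dd t<\infty\qquad\text{almost surely.}
\]
If $f$ and $g$ do not depend on $y$, this integral has finite expectation.
\end{theorem}

\begin{proof}
As in the previous proof, $\alpha\tau\le2$ and $\tau<2$. Apply Proposition~\ref{prop:sum}(i) and Lemma~\ref{lem:Besov} with $K>\alpha$.
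\end{proof}

\subsection{Approximation rates}
The number $r^*$ defined in \eqref{eq:rate} satisfies $1\le dr^*\le4$. Hence cubic polynomials always suffice in the next theorem.

\begin{theorem}\label{thm:rate}
Assume Setting~\ref{set}, and suppose that the equation is autonomous and its noise is active at the boundary. Let $1\le p<\infty$ satisfy
\begin{equation}\label{eq:p}
(d-2)\,p\le d\,(\delta-d+2),
\end{equation}
with strict inequality if $\delta=d$, and let $K\ge dr^*$. Then for each $t\in(0,T]$, almost surely,
\begin{align}
\sup\big\{r\ge0:\sigma_N(u(t))=O(N^{-r})\big\}&=\frac1\delta\Big(1+\frac{d-\delta}p\Big),\label{eq:adaptive}\\
\sup\big\{r\ge0:e_j(u(t))=O(2^{-jdr})\big\}&\le\frac1d\Big(1+\frac{d-\delta}p\Big).\label{eq:uniform}
\end{align}
Inequality \eqref{eq:uniform} and the inequality ``$\le$'' in \eqref{eq:adaptive} do not require \eqref{eq:p}.
\end{theorem}

\begin{proof}
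For $r>0$ put $\alpha=dr$ and $1/\tau=r+1/p$. Then $d-(\alpha-1)\tau=\tau(1+d/p)$. This number is larger than $\delta$ if $r<r^*$, and smaller than $\delta$ if $r>r^*$. It suffices to consider rational $r$ below, so that only countably many null sets occur.

Let $r<r^*$ be close to $r^*$. Then $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty$ by \eqref{eq:Whitney}. Condition \eqref{eq:p} is equivalent to $(d-2)r^*\le2/p$. It implies $(d-2)r<2/p$, that is, $\alpha\tau<2$. If $\delta<d$, then $dr^*>1$, so that $\alpha>1$ and $\tau<2$. If $\delta=d$, then $\alpha<1$, and the strict inequality in \eqref{eq:p} reads $r^*+1/p>1/2$, so again $\tau<2$. Proposition~\ref{prop:sum}(ii) and Lemma~\ref{lem:approx}(i) now give $\sigma_N(u(t))=O(N^{-r})$ almost surely.

Let $r>r^*$. Then $\sum_Qh_Q^{\tau(1+d/p)}=\infty$. By Proposition~\ref{prop:lower}, the numbers $c_Q=h_Q^{d/p}|\lb u(t),\psi_Q\rb|$ satisfy $\sum_Qc_Q^\tau=\infty$ almost surely. Lemma~\ref{lem:approx}(ii) excludes every rate larger than $r$. This proves \eqref{eq:adaptive}.

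Finally, let $r>\frac1d(1+\frac{d-\delta}p)$, which means that $d+p-drp<\delta$. Proposition~\ref{prop:lower} gives $\sum_Qh_Q^{-drp}c_Q^p=\infty$ almost surely. Hence $\sum_j2^{jdrp}e_j(u(t))^p=\infty$ by Lemma~\ref{lem:approx}(iii), and \eqref{eq:uniform} follows.
\end{proof}

In the examples, the equation is autonomous and its noise is active at the boundary.

\begin{example}[Lipschitz domains]
Let $\cO$ be a bounded Lipschitz domain, and let $1<p<\infty$ with $(d-2)p\le d$. In the scale \eqref{eq:scale}, Theorem~\ref{thm:test} gives, for $\alpha>1$ and almost surely,
\[
u(t)\in\Bes(\cO)\quad\Longleftrightarrow\quad\alpha<\frac d{d-1}\Big(1+\frac1p\Big).
\]
For $p=2$ the optimal adaptive rates are $3/2$, $3/4$ and $1/2$ in dimensions $2$, $3$ and $4$. The uniform rates are at most $3/4$, $1/2$ and $3/8$.

Approximation in $H^1(\cO)$ in the plane is governed by the scale $\alpha\tau=2$, $\alpha>1$. By Theorems~\ref{thm:random} and~\ref{thm:test}(ii), the solution belongs to this scale for almost all $(\omega,t)$ if and only if $\alpha<2$.
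\end{example}

\begin{example}[Planar domains]
For $d=2$, condition \eqref{eq:p} is no restriction. On every bounded simply connected planar domain, the optimal rate in $L^p$ is therefore $(p+2-\delta)/(p\delta)$ for all $1\le p<\infty$. For the von Koch snowflake we have $\delta=\log4/\log3$, and the optimal rate in $L^2$ is $\log_23-\frac12\approx1.085$.
\end{example}

\subsection{The range of parameters}
For $\alpha\ge1+1/\tau$ the integral in \eqref{eq:test} diverges on every domain, and Theorem~\ref{thm:test}(ii) applies. The pairs $(\alpha,\tau)$ with $\alpha>\max\{1,d(1/\tau-1)\}$ that are covered neither by this nor by Theorem~\ref{thm:random} satisfy $\tau>1$ and $2/\tau<\alpha<1+1/\tau$. For all of them the test can fail.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, $\tau>1$ and $2/\tau<\alpha<1+1/\tau$. There is a bounded domain $\cO\subseteq\R^d$ satisfying the capacity density condition and $\int_\cO\rho^{(1-\alpha)\tau}\,\dd x<\infty$ with the following property. For every $t\in(0,T]$, the solution of $\dd u=\Delta u\,\dd t+\dd W_1$ with zero initial and boundary values almost surely satisfies $u(t)\notin\Bes(\cO)$.
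\end{proposition}

\begin{proof}
Fix $0<\beta<\min\{1,\alpha-2/\tau\}$, and let $R\ge8$ be a large number, to be chosen below. Let $G$ be the unit disc in $\R^2$ with the origin and the segments $[R^{-k},2R^{-k}]\times\{0\}$, $k\ge1$, removed. Put $\cO=G\times(0,1)^{d-2}$. The capacity density condition holds with a constant depending on $R$. The removed set lies in a hyperplane, so $\int_\cO\rho^{-\theta}\,\dd x<\infty$ for all $\theta<1$.

Let $\Gamma_k$ be the circle $|z|=3R^{-k}$. Planar Brownian motion started on $\Gamma_{k+1}$ reaches $|z|=R^{-k}/2$ before $|z|=2R^{-k-1}$ with probability $\log(3/2)/\log(R/4)$. From there it reaches $\Gamma_k$ before the $k$-th segment and the circle $|z|=R^{-k}/4$ with a probability that is bounded below by an absolute constant, by scaling. Fix points $z_k\in\Gamma_k$. By the strong Markov property, the probability of staying in $G$ up to time $t$, starting from $z_k$, is at least $c_{R,t}(c/\log R)^k$, where $c$ is absolute. Choose $R$ so that $R^{-\beta}<c/\log R$.

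Let $0\le\chi\in C_c^\infty((0,1)^{d-2})$ have integral one, and set $\bar u(z)=\int u(t,z,x')\chi(x')\,\dd x'$. For $d=2$ set $\bar u=u(t)$. Since $u(t)=\int_0^tS(t-s)\one\,\dd W_1(s)$, the variables $\bar u(z_k)$ are centered Gaussian. Their standard deviations tend to zero by \eqref{eq:decay}. They are at least $c_{R,t}'(c/\log R)^k$, because the coordinates of Brownian motion are independent. Hence $\bar u(z_k)\to0$ and $|\bar u(z_k)|/|z_k|^\beta\to\infty$ in probability, and almost surely along a subsequence. So $\bar u$ is almost surely not $\beta$-H\"older continuous on $G$.

On the other hand, since $\tau>1$, integration against $\chi$ maps $\Bes(\R^d)$ into $\Bes(\R^2)$. This follows from the description of these spaces by differences. As $\Bes(\R^2)$ embeds into $C^\beta(\R^2)$, the proof is complete.
\end{proof}

\begin{remark}
The almost sure statements above extend to autonomous smooth nonlinearities that are unbounded in $y$, such as $f(y)=y-y^3$, for any solution that is almost surely bounded on $[0,T]\times\cO$. Indeed, on the event $\{\sup|u|\le M\}$ such a solution agrees, by pathwise uniqueness, with the solution of an equation in which $f$ and $g$ are cut off for $|y|\ge M+1$.
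\end{remark}

\begin{remark}
Some condition on the noise is needed for the lower bounds, as the solution $u=0$ shows. We do not determine the exact rate when the noise is not active at the boundary, or when $d\ge3$ and \eqref{eq:p} fails. Also, Theorem~\ref{thm:rate} concerns best approximation and does not provide an algorithm that attains the rate.
\end{remark}

\appendix

\section{Boundedness and smoothness of solutions}\label{app:A}

Boundedness results of this kind are known, see \cite{DMS,DG,HWW}. We include a short De Giorgi argument in the spirit of \cite{HWW}, to make clear that no regularity of $\cO$ is needed.

We use Moser's inequality in the following form. Let $P$ be a unit cube, and let $G$ be a Hilbert space valued function on $P\times\R$ whose derivatives of order $\le k$ are bounded. If $v\in H^k(P)$ and $|v|\le M$, then
\begin{equation}\label{eq:Moser}
\|G(\cdot,v)\|_{H^k(P)}\le C_M\big(1+\|v\|_{H^k(P)}\big).
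\end{equation}
This follows from the chain rule and the Gagliardo--Nirenberg inequality $\|D^iv\|_{L^{2k/i}}\lesssim\|v\|_\infty^{1-i/k}\|v\|_{H^k}^{i/k}$, see \cite[Chapter~13]{Tay}. If $G$ does not depend on its second variable, then $M$ plays no role.

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
(i) For $k\ge\|u_0\|_\infty$ let $v_k=(u-k)_+$, and let $\mu_k(t)$ be the Lebesgue measure of $\{(s,x)\in(0,t)\times\cO:u(s,x)>k\}$. We apply It\^o's formula for $\|v_k\|_2^2$, see \cite{DMS,Kry13}. Together with \eqref{eq:parabolic} and Poincar\'e's inequality it gives
\begin{equation}\label{eq:trunc}
\|v_k(t)\|_2^2+\nu\int_0^t\|\nabla v_k\|_2^2\,\dd s\le C\int_0^t\!\!\int_{\{u>k\}}\big(f(u)^2+|g(u)|_{\ell^2}^2\big)\,\dd x\,\dd s+m(t),
\end{equation}
where $m$ is a continuous local martingale with $m(0)=0$. The double integral is at most $C\mu_k(t)$.

Put $\mathcal E_k=\sup_{t\le T}\|v_k(t)\|_2^2+\int_0^T\|\nabla v_k\|_2^2\,\dd s$. Given $\mu>0$, stop when $\mu_k$ first exceeds $\mu$. Up to this time the left side of \eqref{eq:trunc} is dominated by the nonnegative local martingale $C\mu+m$. The maximal inequality for nonnegative supermartingales yields
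\begin{equation}\label{eq:max}
\P\big(\mathcal E_k>C\lambda\mu,\ \mu_k(T)\le\mu\big)\le1/\lambda,\qquad\lambda>0 .
\end{equation}
Let $\varkappa=1+2/d$. The parabolic Sobolev inequality $\int_0^T\int_\cO v_k^{2\varkappa}\lesssim\mathcal E_k^\varkappa$ implies $\mu_{k'}(T)\lesssim(k'-k)^{-2\varkappa}\mathcal E_k^\varkappa$ for $k'>k$.

Fix $\eps>0$ and $M\ge2\|u_0\|_\infty$, $M>0$. Define $D>1$ by $D^{\varkappa-1}=8^\varkappa$. For $i\ge0$, apply \eqref{eq:max} with
\[
k=k_i=M(1-2^{-i-1}),\qquad\mu=T|\cO|D^{-i},\qquad\lambda=2^{i+1}/\eps .
\]
Outside an event of probability at most $\eps$, we find for all $i$ that
\[
\mu_{k_i}(T)\le T|\cO|D^{-i}\quad\Longrightarrow\quad\mu_{k_{i+1}}(T)\le C\big(\eps^{-1}M^{-2}8^iD^{-i}\big)^\varkappa=C(\eps M^2)^{-\varkappa}D^{-i}.
\]
If $M$ is large, the right side is at most $T|\cO|D^{-i-1}$. The hypothesis holds for $i=0$, so induction gives $\mu_M(T)=0$. The same argument applies to $-u$. By continuity in $L^2(\cO)$, it follows that $\sup_{t\le T}\|u(t)\|_\infty<\infty$ almost surely.

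Now let $M\ge\|u_0\|_\infty$ and $T_M=\inf\{t:\|(|u(t)|-M)_+\|_2>0\}\wedge T$. By uniqueness, $u_M=u$ on $[0,T_M]$. In \eqref{eq:trunc} for $\pm u_M$ and $k=M$, the double integral on the right vanishes. So $m$ is nonnegative and hence zero, which gives $|u_M|\le M$.

(ii) We use the $L^2$-theory on $\R^d$, see \cite{Kry99}. It states that for a linear equation with coefficients $a,b$ as in Setting~\ref{set}, initial value in $H^k$, and free terms in $L^2(\Omega\times(0,T);H^{k-1})$ and $L^2(\Omega\times(0,T);H^k(\ell^2))$, the solution lies in $L^2(\Omega\times(0,T);H^{k+1})\cap L^2(\Omega;C([0,T];H^k))$.

Suppose that $u\in L^2(\Omega\times(0,T);H^k_{\mathrm{loc}}(\cO))$, as is true for $k=1$. For $\chi\in C_c^\infty(\cO)$, the product $\chi u$ solves such an equation with the free terms
\[
\chi f(u)-2a\nabla\chi\cdot\nabla u-uL\chi\qquad\text{and}\qquad\chi g(u)-u\,b\cdot\nabla\chi .
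\]
By \eqref{eq:Moser} they have the required regularity. The assertion follows by induction on $k$.
\end{proof}

\section{Estimates for the killed diffusion}\label{app:B}

Let $(X_t,\mathbf P_x)$ be the diffusion on $\R^d$ with generator $L$, and let $\varsigma_G$ be its exit time from an open set $G$. Then $S(t)\one(x)=\mathbf P_x(\varsigma_\cO>t)$. Uniform ellipticity gives $\mathbf E_x\varsigma_B\lesssim R^2$ for every ball $B$ of radius $R$.

We also use Maz'ya's boundary estimate for $L$-harmonic functions, see \cite[Theorem~6.18]{HKM}. Under the capacity density condition it provides a $\gamma_0\in(0,1)$ such that for $x_0\in\partial\cO$, $R>0$ and $x\in\cO\cap B(x_0,R)$,
\[
\mathbf P_x\big(\varsigma_{B(x_0,R)}<\varsigma_\cO\big)\lesssim\big(|x-x_0|/R\big)^{\gamma_0}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:semigroup}]
For \eqref{eq:decay} we may assume that $\rho(x)<\sqrt t$. Let $x_0$ be a boundary point nearest to $x$, and put $R=(\rho(x)\sqrt t)^{1/2}$ and $B=B(x_0,R)$. Then
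\[
\mathbf P_x(\varsigma_\cO>t)\le\mathbf P_x(\varsigma_B<\varsigma_\cO)+\mathbf P_x(\varsigma_B>t)\lesssim\Big(\frac{\rho(x)}R\Big)^{\gamma_0}+\frac{R^2}t\lesssim\Big(\frac{\rho(x)}{\sqrt t}\Big)^{\gamma_0/2}.
\]

For \eqref{eq:occupation}, let $w(x)$ denote the left side. It is the expected time spent in $\Sigma=\{x\in\cO:\rho(x)\le r\}$ before $\varsigma_\cO$. It is bounded, since $\cO$ is bounded. The strong Markov property at the first entrance into $\Sigma$ shows that $\sup_\cO w=\sup_\Sigma w$. By \eqref{eq:decay} there is a $\Lambda$, independent of $r$, such that $S(\Lambda r^2)\one\le\frac12$ on $\Sigma$. On $\Sigma$ we thus have
\[
w\le\Lambda r^2+S(\Lambda r^2)w\le\Lambda r^2+\tfrac12\sup_\cO w .
\]
Hence $\sup_\cO w\le2\Lambda r^2$.
\end{proof}

\end{document}
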